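\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oscr}{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Determinantal representations and two by two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I. Klep and J. Vol\v{c}i\v{c} showed that an irreducible linear pencil can be recovered from the tuples of matrices, of all sizes, at which it is singular. We ask how large these matrices have to be. Size two suffices, whatever the size of the pencil, as soon as its determinantal hypersurface has a linear section which is a normal surface of irregularity zero. Size one does not, and neither condition on the surface can be omitted. For an arbitrary irreducible determinant, size two leaves finitely many possibilities. We give applications to free spectrahedra and to matrix semi-invariants.
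\end{abstract}

\maketitle

\section{Introduction.}

A {\em pencil} of size $d$ is a matrix of linear forms
\[
L(x) = x_0A_0 + x_1A_1 + \dots + x_gA_g, \qquad A_i \in M_d(\C),
\]
on $V = \C^{g+1}$. Throughout, $g \geq 2$. Pencils $L$ and $M$ are {\em equivalent} if $M = PLQ$ with $P,Q \in GL_d(\C)$. We call $L$ {\em monic} if $A_0 = I$. Equivalent monic pencils are similar.

How much of $L$ is remembered by $f_L = \det L$, or by the hypersurface $Y \subset \PP^g$ it defines, is a classical question. The transposed pencil has the same determinant, and usually this is not the only ambiguity. The representations of a smooth plane curve are parametrized by an open subset of its Jacobian \cite{Vinnikov}, and a smooth cubic surface has $72$ of them \cite{Beauville}. For $g \geq 3$, Z. Reichstein and A. Vistoli \cite{RV} proved that the general fiber of $L \mapsto f_L$ consists of finitely many classes.

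More information is obtained by substituting matrices for the variables. For $X = (X_0,\dots,X_g) \in M_n(\C)^{g+1}$ put
\[
L(X) = \sum_i A_i \otimes X_i, \qquad f_L^{(n)}(X) = \det L(X), \qquad Z_n(L) = \{ X \mid f_L^{(n)}(X) = 0 \}.
\]
The starting point of the theory of these {\em free loci} is the following result \cite{KV}.

\begin{theorem}[Klep--Vol\v{c}i\v{c}]
Let $L$ and $M$ be monic pencils whose coefficients generate full matrix algebras. If $Z_n(L) = Z_n(M)$ for all $n$, then $L$ and $M$ are similar.
\end{theorem}

Its counterpart for linear matrix inequalities is the linear Gleichstellensatz of J. W. Helton, I. Klep and S. McCullough \cite{HKM}, extended by A. Zalar \cite{Zalar}. In both settings one wants to know which $n$ are really needed. The bounds in the literature on this and on the related orbit problems \cite{KV,HKV,DM2,DKMV} grow with $d$, and without some hypothesis no fixed $n$ can work (Example~\ref{pi}). We give a condition on the hypersurface $Y$ alone under which the answer is $n=2$.

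\begin{definition}
A hypersurface $Y \subset \PP^g$ with $g \geq 3$ is {\em mild} if there is a linear subspace $\Lambda \simeq \PP^3$ such that the scheme $S = Y \cap \Lambda$ is a normal surface and $H^1(\tilde S,\Oscr) = 0$ for a resolution $\tilde S$ of $S$.
\end{definition}

For instance, it is enough that one such section be smooth or have only rational double points. General pencils and general symmetric pencils have mild hypersurfaces. Our main result reads as follows.

\begin{theorem}\label{main}
Let $L$ be a pencil of size $d$ with irreducible determinant, and let $Y$ be its hypersurface.
\begin{enumerate}
\item The pencils $M$ of size $d$ with $Z_2(M) = Z_2(L)$ form at most $2^{d(d-1)/2}$ equivalence classes.
\item If $Y$ is mild, all of them are equivalent to $L$.
\end{enumerate}
\end{theorem}

The second part applies to every determinantal representation of a mild hypersurface. In Section~\ref{herm} we prove a version for Hermitian pencils in which $M$ may have any size. We also show that, for $g \geq 3$ and $d \geq 2$, the least degree in which matrix semi-invariants generate the field of rational invariants is exactly $2d$. We do not obtain a complete list of the pencils determined by $Z_2$; see Question~\ref{open}.

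The proof examines $f_L^{(2)}$ near the direct sum of two points $p,q$ of $Y$. Its quadratic term in the off-diagonal directions factors as $s(p,q) \otimes s(q,p)$, where $s$ pairs the left kernel of $L(p)$ with the right kernel of $L(q)$. The pairing $s$ determines $L$. It can be extracted from the product unless it vanishes on a divisor of $Y \times Y$. Such a divisor would avoid the smooth part of the diagonal, and for mild $Y$ this is topologically impossible.

The use of kernels to study determinantal representations is standard \cite{Vinnikov,Beauville,KernerV}. For plane curves, $s$ is essentially the Cauchy kernel of J. Ball and V. Vinnikov \cite{BV}. A. Al Ahmadieh and C. Vinzant \cite{AV} factor a second order expression in a determinant in a similar spirit when recovering a matrix from its principal minors, and products of matrix elements around loops are used in \cite{ZCHO} to recover families of symmetric matrices. To my knowledge the argument with the diagonal, and Theorem~\ref{main}, are new.

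\section{The determinant in size two.}

We write a tuple of $2 \times 2$ matrices as a $2 \times 2$ matrix with entries in $V$. Then
\[
f_L^{(2)} \begin{pmatrix} p & a \\ b & q \end{pmatrix} = \det \begin{pmatrix} L(p) & L(a) \\ L(b) & L(q) \end{pmatrix},
\]
and the restriction of $f_L^{(2)}$ to diagonal tuples is $f_L(p)f_L(q)$. For $p,q \in V$ define a bilinear form on $V$ by
\[
T_L(p,q)(a,b) = \tr \big( \adj L(p)\, L(a)\, \adj L(q)\, L(b) \big).
\]

\begin{lemma}\label{hessian}
For all $p,q,a,b \in V$,
\[
f_L^{(2)} \begin{pmatrix} p & \epsilon a \\ \epsilon b & q \end{pmatrix} = f_L(p)f_L(q) - \epsilon^2\, T_L(p,q)(a,b) + O(\epsilon^4).
\]
\end{lemma}

\begin{proof}
If $L(p)$ and $L(q)$ are invertible, the Schur complement formula turns the left side into
\[
f_L(p)f_L(q) \det \big( I - \epsilon^2 L(p)^{-1}L(a)L(q)^{-1}L(b) \big).
\]
Expanding gives the formula. The coefficients on both sides are polynomial in $p$ and $q$, so it holds everywhere.
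\end{proof}

The next lemma rests on the invariance of factors under conjugation, which is also used in \cite{HKV}.

\begin{lemma}\label{irred}
Suppose that $f_L$ is irreducible. Then $f_L^{(2)}$ is irreducible. If $M$ has the same size as $L$ and $Z_2(M) = Z_2(L)$, then after multiplying one row of $M$ by a nonzero constant we have $f_M = f_L$ and $T_M = T_L$.
\end{lemma}

\begin{proof}
The group $SL_2(\C)$ acts on tuples by conjugation and fixes $f_L^{(2)}$. It is connected and has no characters, so it fixes every factor. A proper factor is homogeneous of degree strictly between $0$ and $2d$. Its restriction to diagonal tuples divides $f_L(p)f_L(q)$, and so is a nonzero multiple of $f_L(p)$ or of $f_L(q)$. But invariance makes this restriction symmetric in $p$ and $q$, a contradiction.

If $Z_2(M) = Z_2(L)$, irreducibility and a comparison of degrees give $f_M^{(2)} = c f_L^{(2)}$ with $c \in \C^*$. Restricting to diagonal tuples shows that $f_M$ is a nonzero multiple of $f_L$. Rescale a row so that $f_M = f_L$. Then $c=1$, and Lemma~\ref{hessian} gives $T_M = T_L$.
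\end{proof}

\section{A finiteness result.}\label{finite}

Fix a pencil $L$ of size $d$ such that $f = f_L$ is irreducible. Let $Y^\circ$ be the smooth locus of $Y$ and $Y^\nu$ its normalization. The variety $Y^\nu \times Y^\nu$ is normal and projective. A prime divisor on it is called {\em horizontal} if it dominates both factors. The other prime divisors have the form $D \times Y^\nu$ or $Y^\nu \times D$. We write $F^t$ for the image of a divisor $F$ under the exchange of the factors.

Let $M$ be a pencil, of any size, whose determinant is divisible by $f$ but not by $f^2$. One may take $M = L$. Jacobi's formula
\begin{equation}\label{jacobi}
d(f_M)_p(a) = \tr\big(\adj M(p)\, M(a)\big)
\end{equation}
shows that $\adj M \neq 0$ at the generic point of $Y$, so $M$ has corank one there. Choose an affine chart meeting $Y$, and use it to regard points of $Y$ as vectors in $V$. We can then write
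\[
\adj M(p) = r_M(p)\, \ell_M(p),
\]
where the column $r_M$ and the row $\ell_M$ have entries in $\C(Y)$ and span the right and left kernels of $M$. Define a rational function on $Y \times Y$ with values in $V^*$ by
\[
s_M(p,q)(a) = \ell_M(p)\, M(a)\, r_M(q).
\]
By the definition of $T_M$ and by \eqref{jacobi},
\begin{equation}\label{factor}
T_M(p,q) = s_M(p,q) \otimes s_M(q,p), \qquad s_M(p,p) = d(f_M)_p .
\end{equation}
In particular $s_M \neq 0$.

\begin{definition}
For a prime divisor $Z$ of $Y^\nu \times Y^\nu$, let $\ord_Z s_M$ be the least order along $Z$ of a coordinate of $s_M$. The {\em vanishing divisor} of $M$ is
\[
F_M = \sum_{Z \text{ horizontal}} (\ord_Z s_M)\, Z .
\]
\end{definition}

A function of one of the two variables has no horizontal zeros or poles. Hence $F_M$ is effective and does not depend on the chart or on the choice of $r_M$ and $\ell_M$. By \eqref{factor}, $F_M + F_M^t$ is the horizontal part of the divisor of $T_M$.

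\begin{lemma}\label{compare}
Suppose that $F_M = F_L$, and that on $Y \times Y$ the tensor $T_M$ is a multiple of $T_L$ by a rational function. Then, after multiplying $r_M$ and $\ell_M$ by nonzero elements of $\C(Y)$, we have
\begin{equation}\label{equal}
\ell_M(p)\, M(a)\, r_M(q) = \ell_L(p)\, L(a)\, r_L(q)
\end{equation}
for all $a \in V$ and all $p,q$ in a dense open set $U \subset Y^\circ$. On $U$ both pencils have corank one, and the four kernel vectors are regular and nonzero. If $M$ has size $d$, then $M$ is equivalent to $L$.
\end{lemma}

\begin{proof}
A nonzero decomposable tensor determines its factors up to scalars. So \eqref{factor} gives $s_M = c\, s_L$ for a nonzero rational function $c$. The horizontal part of the divisor of $c$ is $F_M - F_L = 0$, so this divisor has the form $D \times Y^\nu + Y^\nu \times D'$. For a general point $(p_0,q_0)$ the function
\[
\frac{c(p,q)\, c(p_0,q_0)}{c(p,q_0)\, c(p_0,q)}
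\]
has trivial divisor on a normal projective variety, and is therefore constant. Thus $c$ is the product of a function of $p$ and a function of $q$. Dividing $\ell_M$ by the first and $r_M$ by the second gives \eqref{equal} on a suitable $U$.

A general line in $\PP^g$ meets $Y$ in $d$ distinct points $p_1,\dots,p_d$, all in $U$. Let the line be spanned by $e$ and $e'$, with $f(e) \neq 0$. The $r_L(p_j)$ are eigenvectors of $L(e)^{-1}L(e')$ for distinct eigenvalues, so they form a basis. In the same way the $\ell_L(p_i)$ form a basis. If $M$ has size $d$, the same holds for $M$. By \eqref{equal}, the two pencils have the same matrix in these bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Lemma~\ref{irred} we need only count pencils $M$ of size $d$ with $f_M = f$ and $T_M = T_L$. By Lemma~\ref{compare}, applied to any two of them, the class of $M$ is determined by $F_M$. This divisor satisfies
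\[
F_M + F_M^t = E, \qquad \text{where } E = F_L + F_L^t .
\]

A nonzero coordinate of $T_L$ is a section of $\Oscr(d-1,d-1)$ vanishing on $E$. On a general fiber $\{p\} \times Y^\nu$ its divisor has degree $d(d-1)$ with respect to $\Oscr(1)$, and each horizontal prime divisor has degree at least one there. So the multiplicities of the components of $E$ add up to at most $d(d-1)$.

If $Z = Z^t$, the multiplicity of $Z$ in $F_M$ is determined by $E$. The remaining components of $E$ come in pairs $Z_i \neq Z_i^t$ with a common multiplicity $m_i$, and each pair leaves at most $m_i+1$ choices. Since $2\sum m_i \leq d(d-1)$, the number of possible divisors $F_M$ is at most
\[
\prod_i (m_i+1) \leq 2^{\sum m_i} \leq 2^{d(d-1)/2}. \qedhere
\]
\end{proof}

\section{Divisors avoiding the diagonal.}

Let $Y$ be mild, with section $S = Y \cap \Lambda$. A normal surface in $\PP^3$ is reduced and irreducible, so the equation of $Y$ is irreducible. The smooth locus $S^\circ$ of $S$ lies in $Y^\circ$. Hence the singular locus of $Y$ meets $\Lambda$ in a finite set and has dimension at most $g-3$. By Serre's criterion $Y$ is normal.

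\begin{lemma}\label{h1}
$H^1(S^\circ,\Q) = 0$.
\end{lemma}

\begin{proof}
Take a resolution $\tilde S \to S$ which is an isomorphism over $S^\circ$, with exceptional curves $E_j$. There is an exact sequence
\[
H^1(\tilde S,\Q) \longrightarrow H^1(S^\circ,\Q) \longrightarrow \bigoplus_j \Q\, [E_j] \longrightarrow H^2(\tilde S,\Q).
\]
The first group vanishes by Hodge theory, since $H^1(\tilde S,\Oscr) = 0$. The last map is injective because the intersection matrix of the $E_j$ is negative definite \cite{Mumford}.
\end{proof}

\begin{proposition}\label{diagonal}
If $Y$ is mild, every prime divisor $Z \subset Y \times Y$ contains a point $(p,p)$ with $p \in Y^\circ$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a general plane in $\Lambda$. Then $C = Y \cap \Pi$ is a smooth connected projective curve contained in $S^\circ$.

We first check that $Z$ meets $C \times C$. As $\dim Z = 2g-3$, the first projection of $Z$ is a closed subset of $\PP^g$ of dimension at least $g-2$. It therefore contains a point $p$ of $\Pi$. The fiber of $Z$ over $p$ also has dimension at least $g-2$, so it contains a point $q$ of $\Pi$. Thus $(p,q) \in Z \cap (C \times C)$.

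Suppose that $Z$ misses the diagonal $\Delta$ of $C \times C$. On the smooth variety $Y^\circ \times Y^\circ$ the divisor $Z$ is Cartier, and it does not contain $C \times C$. It therefore restricts to a nonzero effective divisor $G$ on $C \times C$, with $G \cdot \Delta = 0$.

The class of $G$ is the restriction of a class in $H^2(S^\circ \times S^\circ,\Q)$. By Lemma~\ref{h1} and the K\"unneth formula, it has no component in $H^1 \otimes H^1$. So $G$ is numerically equivalent to $\alpha\, \Phi_1 + \beta\, \Phi_2$, where $\Phi_1,\Phi_2$ are fibers of the two projections and $\alpha,\beta \in \Q$. As $\Phi_1 + \Phi_2$ is ample,
\[
G \cdot \Delta = \alpha + \beta = G \cdot (\Phi_1 + \Phi_2) > 0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{vanish}
If the hypersurface of $L$ is mild, then $F_L = 0$.
\end{proposition}

\begin{proof}
Let $p \in Y^\circ$ and work in a chart containing $p$. By \eqref{jacobi}, $\adj L$ has rank one on a neighborhood of $p$ in $Y$. Choose an entry of $\adj L$ which is nonzero at $p$. Take for $r_L$ the column through this entry, and for $\ell_L$ the row through it divided by the entry. Then $s_L$ is regular at $(p,p)$, and $s_L(p,p) = df_p \neq 0$ by \eqref{factor}. So no component of $F_L$ passes through $(p,p)$. By Proposition~\ref{diagonal}, $F_L$ has no components.
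\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{irred} we may assume $f_M = f_L$ and $T_M = T_L$. Proposition~\ref{vanish} gives $F_M = F_L = 0$, and Lemma~\ref{compare} shows that $M$ is equivalent to $L$.
\end{proof}

\begin{example}\label{general}
A surface $S \subset \PP^3$ has $H^1(S,\Oscr) = 0$. If it has only rational double points, then $H^1(\tilde S,\Oscr) = 0$ as well. So every hypersurface with such a section is mild. In particular, the $72$ representations of a smooth cubic surface have $72$ different loci $Z_2$.

Let $g \geq 3$ and $d \geq 2$. The matrices of corank at least two have codimension four in $M_d(\C)$, so by Bertini's theorem a general pencil has a smooth surface section. Among symmetric matrices the codimension is three, and a general section has only ordinary double points. In both cases the hypersurface is mild.
\end{example}

The polynomials on the space of pencils which are invariant under $SL_d \times SL_d$ are called {\em matrix semi-invariants}. Their degrees are multiples of $d$, and those of degree $nd$ are spanned by the coefficients of $f_L^{(n)}$ \cite{SvdB}. H. Derksen and V. Makam \cite{DM1} showed that unbounded $n$ is needed even to cut out their null cone. For rational invariants, $n=2$ is enough.

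\begin{proposition}
Let $g \geq 3$ and $d \geq 2$. The field of rational $GL_d \times GL_d$-invariants of pencils is generated by quotients of semi-invariants of degree $2d$. It is not generated by quotients of semi-invariants of lower degree.
\end{proposition}

\begin{proof}
By Theorem~\ref{main}(2) and Example~\ref{general}, the quotients of coefficients of $f_L^{(2)}$ separate orbits on a dense open set. In characteristic zero, such a family generates the field of invariants \cite[\S 2.1]{PV}.

The semi-invariants of degree $d$ are unchanged by transposing the pencil. The rational invariant $\tr(\alpha_1[\alpha_2,\alpha_3])$, where $\alpha_i = A_0^{-1}A_i$, is nonzero and changes sign.
\end{proof}

\section{Hermitian pencils.}\label{herm}

A pencil is {\em Hermitian} if all its coefficients are. For such pencils we can remove the restriction on the size of $M$.

\begin{theorem}\label{summand}
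Let $L$ and $M$ be monic Hermitian pencils of arbitrary sizes. Assume that the hypersurface of $L$ is mild and that $f_L^2$ does not divide $f_M$. Then $Z_2(L) \subset Z_2(M)$ if and only if $L$ is unitarily similar to an orthogonal direct summand of $M$.
\end{theorem}

\begin{proof}
One implication is clear. Assume the inclusion, and let $d$ be the size of $L$. By Lemma~\ref{irred}, $f_M^{(2)} = f_L^{(2)} K$ for a polynomial $K$. Restricting to diagonal tuples, we find that $f_M = f_L k$ for a polynomial $k$, and that $K$ restricts to $k(p)k(q)$. By hypothesis $k$ does not vanish on $Y$, so Section~\ref{finite} applies to $M$. Comparing coefficients of $\epsilon^2$ in Lemma~\ref{hessian} gives
\[
T_M(p,q) = k(p)\, k(q)\, T_L(p,q) \qquad \text{for } p,q \in Y.
\]
Hence $F_M + F_M^t = F_L + F_L^t$, which is zero by Proposition~\ref{vanish}. So $F_M = F_L = 0$, and Lemma~\ref{compare} provides an open set $U$ on which \eqref{equal} holds.

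Let $R$ be the span of the vectors $r_M(q)$, where $q$ runs over the real points of $U$. For real $p \in U$ the row $\ell_M(p)$ is a nonzero multiple of $r_M(p)^*$. Therefore the map
\[
v \longmapsto \big( \ell_M(p)\, v \big)_{p \in U \text{ real}}
\]
is injective on $R$. Taking $a = (1,0,\dots,0)$ in \eqref{equal} gives $\ell_M(p)r_M(q) = \ell_L(p)r_L(q)$. So the image of $R$ consists of functions $p \mapsto \ell_L(p)w$ with $w \in \C^d$. It follows that $\dim R \leq d$.

For general $y \in \R^g$, the polynomial $f_L(x_0,y)$ in $x_0$ has $d$ distinct roots, and they give points $p_1,\dots,p_d$ of $U$. These points are real because $L$ is monic and Hermitian. The $r_M(p_j)$ are eigenvectors of $M(0,y)$ for distinct eigenvalues, so they form a basis of $R$. Thus $R$ is invariant under $M(0,y)$ for general real $y$, and hence under all coefficients of $M$. These are Hermitian, so $M|_R$ is an orthogonal direct summand.

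The matrix $(\ell_M(p_i)r_M(p_j)) = (\ell_L(p_i)r_L(p_j))$ is invertible, so the $\ell_M(p_i)$ restrict to a basis of $R^*$. By \eqref{equal}, $M|_R$ is equivalent to $L$. Both are monic, so they are similar. Similar tuples of Hermitian matrices are unitarily similar, by the polar decomposition.
\end{proof}

Let $\mathcal{D}_n(L)$ be the cone of tuples $X$ of Hermitian $n \times n$ matrices for which $L(X)$ is positive semidefinite. These cones make up the homogeneous {\em free spectrahedron} of $L$. We obtain a Gleichstellensatz which uses only the second level.

\begin{proposition}
Let $L$ and $M$ satisfy the assumptions of Theorem~\ref{summand}. If $\mathcal{D}_2(L) = \mathcal{D}_2(M)$, then $L$ is unitarily similar to an orthogonal direct summand of $M$. In particular, two monic Hermitian pencils of the same size, one of which has a mild hypersurface, are unitarily similar as soon as their cones $\mathcal{D}_2$ agree.
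\end{proposition}

\begin{proof}
The common cone contains $(I,0,\dots,0)$ in its interior and does not contain its negative. Its boundary therefore has real codimension one in the space of Hermitian tuples, and it lies in $Z_2(L) \cap Z_2(M)$. The Zariski closure of this boundary is then the whole irreducible hypersurface $Z_2(L)$. So $Z_2(L) \subset Z_2(M)$ and Theorem~\ref{summand} applies. For pencils of equal size, $f_L^2 \nmid f_M$ holds by degree.
\end{proof}

\section{The role of the hypotheses.}

Size one never distinguishes a pencil from its transpose, so size two is optimal in Theorem~\ref{main}(2). The representations of a smooth plane curve of degree at least three show that it is optimal in Theorem~\ref{main}(1) as well.

To test the two conditions in the definition of mildness, let $L$ involve only $x_0,x_1,x_2$, so that $Y$ is a cone over a plane curve. A general pair of $2 \times 2$ matrices is simultaneously similar to its transposed pair, since the five generating trace invariants agree. Now
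\[
f_{L^T}^{(2)}(X_0,X_1,X_2) = f_L^{(2)}(X_0^T,X_1^T,X_2^T),
\]
so $f_{L^T}^{(2)}$ and $f_L^{(2)}$ agree when $X_0 = I$. Both are multiplied by $(\det P)^d$ when every $X_i$ is replaced by $PX_i$, so they agree everywhere.

\begin{example}
Take $L = x_0I + x_1A_1 + x_2A_2$ with $d \geq 3$ and $A_1,A_2$ general. The cone $Y \subset \PP^3$ is normal, but its resolution has positive irregularity. The invariant $\tr([A_1,A_2]^3)$ is nonzero and changes sign under transposition. So $L$ and $L^T$ are inequivalent, although $Z_2(L) = Z_2(L^T)$.
\end{example}

\begin{example}
Let $u_1 \cdots u_7 = 1121222$ and
\[
L = x_0 I + \sum_{t \in \Z/7} x_{u_t} E_{t,t+1}.
\]
Then $f_L = x_0^7 + x_1^3x_2^4$. The cone $Y \subset \PP^3$ is irreducible and rational, but not normal. The reverse of $u$ is not a cyclic shift of $u$. Hence $\tr(A_{u_1} \cdots A_{u_7})$ equals $1$ for $L$ and $0$ for $L^T$, and again the two pencils are inequivalent.
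\end{example}

\begin{example}
The assumption $f_L^2 \nmid f_M$ is needed in Theorem~\ref{summand}. Take $g=3$, $L = (x_0)$ and
\[
M = \begin{pmatrix} x_0 & x_1 & x_2 & x_3 \\ x_1 & x_0 & 0 & 0 \\ x_2 & 0 & x_0 & 0 \\ x_3 & 0 & 0 & x_0 \end{pmatrix},
\qquad f_M = x_0^2\,(x_0^2 - x_1^2 - x_2^2 - x_3^2).
\]
If $X_0\xi = 0$ with $0 \neq \xi \in \C^2$, there is a nontrivial relation $\sum_{i=1}^3 c_iX_i\xi = 0$, and $(0,c_1\xi,c_2\xi,c_3\xi)$ lies in the kernel of $M(X)$. So $Z_2(L) \subset Z_2(M)$. But the coefficients of $x_1,x_2,x_3$ have no common kernel, so $L$ is not a summand of $M$.
\end{example}

\begin{example}\label{pi}
Let $S_{2n}$ be the standard polynomial of degree $2n$. Linearizing $1 + S_{2n}$ gives a monic pencil $N$ with
\[
\det N(I,X_1,\dots,X_{2n}) = \det\big(I + S_{2n}(X_1,\dots,X_{2n})\big)
\]
in all sizes. By the Amitsur--Levitzki theorem, $Z_n(N) = Z_n(x_0I)$. In size $n+1$ the polynomial $S_{2n}$ is not an identity. Since generic matrices generate a domain, it takes a value with a nonzero eigenvalue, which can be rescaled to $-1$. Thus $Z_{n+1}(N) \neq Z_{n+1}(x_0I)$, and no fixed size determines the free locus of every pencil.
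\end{example}

The counterexample with a normal hypersurface given above is a cone. The proof of Proposition~\ref{diagonal} says nothing about the other normal surfaces of positive irregularity, which leaves the following problem.

\begin{question}\label{open}
Let $L$ be a pencil whose hypersurface is normal and is neither a plane curve nor a cone over one. Does $Z_2(L)$ determine $L$ up to equivalence among pencils of the same size?
\end{question}

\begin{thebibliography}{99}

\bibitem{AV} A. Al Ahmadieh and C. Vinzant, {\em Determinantal representations and the image of the principal minor map}, Int. Math. Res. Not. (2024).

\bibitem{BV} J. A.~Ball and V. Vinnikov, {\em Zero-pole interpolation for matrix meromorphic functions on a compact Riemann surface and a matrix Fay trisecant identity}, Amer. J. Math. 121 (1999).

\bibitem{Beauville} A. Beauville, {\em Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

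\bibitem{DKMV} H. Derksen, I. Klep, V. Makam and J. Vol\v{c}i\v{c}, {\em Ranks of linear matrix pencils separate simultaneous similarity orbits}, Adv. Math. 415 (2023).

\bibitem{DM1} H. Derksen and V. Makam, {\em Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).

\bibitem{DM2} H. Derksen and V. Makam, {\em Algorithms for orbit closure separation for invariants and semi-invariants of matrices}, Algebra Number Theory 14 (2020).

\bibitem{HKM} J. W. Helton, I. Klep and S. McCullough, {\em The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013).

\bibitem{HKV} J. W. Helton, I. Klep and J. Vol\v{c}i\v{c}, {\em Geometry of free loci and factorization of noncommutative polynomials}, Adv. Math. 331 (2018).

\bibitem{KernerV} D. Kerner and V. Vinnikov, {\em Determinantal representations of singular hypersurfaces in $\PP^n$}, Adv. Math. 231 (2012).

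\bibitem{KV} I. Klep and J. Vol\v{c}i\v{c}, {\em Free loci of matrix pencils and domains of noncommutative rational functions}, Comment. Math. Helv. 92 (2017).

\bibitem{Mumford} D. Mumford, {\em The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).

\bibitem{PV} V. L. Popov and E. B. Vinberg, {\em Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{RV} Z. Reichstein and A. Vistoli, {\em On the dimension of the locus of determinantal hypersurfaces}, Canad. Math. Bull. 60 (2017).

\bibitem{SvdB} A. Schofield and M. Van den Bergh, {\em Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. 12 (2001).

\bibitem{Vinnikov} V. Vinnikov, {\em Complete description of determinantal representations of smooth irreducible curves}, Linear Algebra Appl. 125 (1989).

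\bibitem{Zalar} A. Zalar, {\em Operator Positivstellens\"atze for noncommutative polynomials positive on matrix convex sets}, J. Math. Anal. Appl. 445 (2017).

\bibitem{ZCHO} D. Zhou, H. Chen, B. Hsu and C. Ortner, {\em Stable recovery of matrix gauge classes from pointwise invariants}, arXiv:2607.29021.

\end{thebibliography}

\end{document}
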